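\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathscr P}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Entropic Ricci curvature bounds from a four-point identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fathi and Maas proved a general criterion for entropic Ricci curvature bounds, and deduced from it a bound for zero-range processes on the complete graph. We derive both results from one pointwise algebraic identity. Summing the identity over squares gives the criterion, with an exact remainder. Summing it over triangles gives the zero-range bound, with a better constant: if the rate increments lie in $[c,c+\eps]$ and $\eps\le c$, the curvature is at least $(c-\eps)/2$, in place of $c/2-5\eps/4$. The same argument improves the bound for inhomogeneous Bernoulli--Laplace models.
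\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, a lower bound on the Ricci curvature amounts to a convexity property of the entropy along Wasserstein geodesics \cite{LV09,St06}. Bochner's formula explains why: it writes the Hessian of the entropy as a square plus a curvature term. This paper concerns the corresponding computation for finite Markov chains.

\subsection{Entropic curvature of Markov chains}

The discrete theory was set up in \cite{Maas11,Mi13,EM12}. In it, a curvature bound $\kappa$ is equivalent to an inequality $\cB\ge\kappa\cA$ between the Hessian $\cB$ of the entropy and the metric tensor $\cA$. When $\kappa>0$, it implies a modified logarithmic Sobolev inequality with constant $2\kappa$.

Building on \cite{BCDP06,CDP09}, Fathi and Maas \cite{FM16} proved such inequalities in two steps. Their general criterion \cite[Theorem 3.5]{FM16} shows that commuting pairs of moves contribute at least a square to $\cB$. The remaining pairs are then estimated model by model. For zero-range processes on the complete graph with rate increments in $[c,c+\eps]$, where $\eps\le2c$, this gives the bound $c/2-5\eps/4$ \cite[Theorem 4.4]{FM16}. The first step rests on a weighted Bochner identity. The second takes several pages of rearrangements and a three-variable inequality for the logarithmic mean.

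Erbar, Henderson, Menz and Tetali \cite[Section 3.1]{EHMT17} later gave a short proof of the criterion, stated without the square term. Theirs is the simplest earlier proof known to us. We know of no later proof or improvement of the zero-range bound.

\subsection{The four-point approach}

We obtain both steps from Lemma~\ref{lem:id}, which is the identity $2a(a-a')-a^2=(a-a')^2-a'^2$ applied to the increments of a function along two edges. When the edges are opposite sides of a square, it gives the criterion (Theorem~\ref{thm:crit}). When they share an endpoint, it gives an estimate for nearly symmetric measures on triples (Proposition~\ref{prop:tri}). The zero-range bound (Theorem~\ref{thm:zrp}) is a direct instance of that estimate.

For the criterion, the gain over \cite{EHMT17} is one of economy. The two symmetries and the concavity that we use are the ones used there, and go back to \cite[Proposition 5.4]{EM12}. In \cite{EHMT17} one symmetrizes, estimates, symmetrizes again and completes a square. Here the square is completed pointwise, so the proof is a single summation of an identity. It keeps the square term, exhibits the remainder, and does not use the homogeneity of the mean.

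The larger simplification is in the second step. Proposition~\ref{prop:tri} replaces the separate zero-range and Bernoulli--Laplace computations of \cite{FM16} by a few lines, and improves both results.

Three further ideas come from earlier work. Splitting $\cB$ into squares and triangles is due to Erbar, Maas and Tetali \cite[Section 3]{EMT15}. For simple random walks, they found an exact formula on squares and a bound on triangles, which correspond to \eqref{eq:exact} and to the case $\eps=0$ of Proposition~\ref{prop:tri}. Pairing a jump from one end of an edge with a jump, or no jump, from the other end is the viewpoint of the coupling rates of Conforti \cite{Co22}, which Pedrotti \cite{Pe23} applied to $\cB$. Finally, the functions $R$ in Section~\ref{sec:ex} are those of Caputo, Dai Pra and Posta \cite{CDP09}.

\subsection{Organization and notation}

Section~\ref{sec:pre} recalls the definitions and the one external result that we use. Section~\ref{sec:method} contains the identity and its two consequences, and Section~\ref{sec:ex} treats the particle systems. The elementary facts needed about the logarithmic mean are in the Appendix. For a measure $\mu$ on a finite set, $\mu[f]$ denotes the integral of $f$.

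\section{Discrete Ricci curvature and the Hessian of the entropy}\label{sec:pre}

Let $\cL\psi(x)=\sum_yQ(x,y)(\psi(y)-\psi(x))$ generate an irreducible Markov chain on a finite set $\cX$, reversible with respect to a probability measure $\pi$. Let $\cP_*(\cX)$ be the set of strictly positive probability densities with respect to $\pi$. With $\theta(s,t)=\int_0^1s^{1-p}t^p\,dp$ the logarithmic mean, put
\[
\hat\rho(x,y)=\theta(\rho(x),\rho(y)),\qquad
\hat\rho_i(x,y)=\partial_i\theta(\rho(x),\rho(y)),\qquad
\nabla\psi(x,y)=\psi(y)-\psi(x).
\]
For $\rho\in\cP_*(\cX)$ and $\psi:\cX\to\R$, define
\begin{align*}
\cA(\rho,\psi)&=\frac12\sum_{x,y}\pi(x)Q(x,y)\,\hat\rho(x,y)\,\nabla\psi(x,y)^2,\\
\cB(\rho,\psi)&=\frac14\sum_{x,y}\pi(x)Q(x,y)\Big\{\nabla\psi(x,y)^2\big(\hat\rho_1(x,y)\cL\rho(x)+\hat\rho_2(x,y)\cL\rho(y)\big)\\
&\hspace{10em}-2\hat\rho(x,y)\,\nabla\psi(x,y)\,\nabla\cL\psi(x,y)\Big\}.
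\end{align*}
The squared transport distance $\cW(\rho_0,\rho_1)^2$ is the infimum of $\int_0^1\cA(\rho_t,\psi_t)\,dt$ over curves of densities from $\rho_0$ to $\rho_1$ that solve
\[
\partial_t\rho_t(x)+\sum_yQ(x,y)\hat\rho_t(x,y)\nabla\psi_t(x,y)=0.
\]
One writes $\Ric\ge\kappa$ if the entropy $\cH(\rho)=\pi[\rho\log\rho]$ is $\kappa$-convex along $\cW$-geodesics. We use this definition only through the following result. It is stated in \cite{EM12} for stochastic matrices $Q$, and the general case follows by rescaling time.

\begin{prop}[{\cite[Theorem 4.5]{EM12}}]\label{prop:char}
$\Ric\ge\kappa$ holds if and only if $\cB(\rho,\psi)\ge\kappa\cA(\rho,\psi)$ for all $\rho\in\cP_*(\cX)$ and $\psi:\cX\to\R$.
\end{prop}

From now on $\rho\in\cP_*(\cX)$ and $\psi$ are fixed and omitted from the notation. By detailed balance, the terms of $\cB$ in which $\cL$ is evaluated at $y$ contribute the same as those in which it is evaluated at $x$. Expanding $\cL$ therefore gives, as in \cite{EMT15,FM16},
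\begin{equation}\label{eq:B}
\cB=\sum_{x,y,z}\pi(x)Q(x,y)Q(x,z)F(x,y,z),
\end{equation}
where
\[
F(x,y,z)=\hat\rho(x,y)\nabla\psi(x,y)\nabla\psi(x,z)+\tfrac12\hat\rho_1(x,y)\nabla\psi(x,y)^2\,\nabla\rho(x,z).
\]
Note that $F(x,y,z)=0$ if $y=x$ or $z=x$.

\section{The four-point method}\label{sec:method}

We first recall the setting of the criterion.

\begin{defn}
A \emph{mapping representation} consists of a set $G$ of maps $\cX\to\cX$ and rates $q:\cX\times G\to\R_+$ such that
\[
\cL\psi(\eta)=\sum_{\delta\in G}q(\eta,\delta)\nabla_\delta\psi(\eta),\qquad\nabla_\delta\psi(\eta)=\psi(\delta\eta)-\psi(\eta).
\]
Each $\gamma\in G$ comes with an inverse move $\gamma^{-1}\in G$, which satisfies $\gamma^{-1}\gamma\eta=\eta$ when $q(\eta,\gamma)>0$.
\end{defn}

\begin{assum}\label{ass:R}
The function $R:\cX\times G\times G\to\R_+$ has the following properties.
\begin{itemize}
\item[(A1)] $R(\eta,\gamma,\delta)=R(\eta,\delta,\gamma)$.
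\item[(A2)] The measure $\mu(\eta,\gamma,\delta)=\pi(\eta)R(\eta,\gamma,\delta)$ is invariant under the map $(\eta,\gamma,\delta)\mapsto(\gamma\eta,\gamma^{-1},\delta)$.
\item[(A3)] $\gamma\delta\eta=\delta\gamma\eta$ on the support of $R$.
\end{itemize}
As in \cite{FM16}, it is understood that $\gamma^{-1}\gamma\eta=\eta$ on the support of $R$; see Remark~\ref{rem:conv}.
\end{assum}

For any four states $x,y,x',y'$, we write
\begin{gather*}
a=\nabla\psi(x,y),\qquad a'=\nabla\psi(x',y'),\qquad h=\hat\rho(x,y),\qquad h'=\hat\rho(x',y'),\\
\Lambda=h+\hat\rho_1(x,y)\nabla\rho(x,x')+\hat\rho_2(x,y)\nabla\rho(y,y').
\end{gather*}
Thus $\Lambda$ is the tangent plane approximation to $h'$, and $\Lambda\ge h'$ because $\theta$ is concave.

\begin{lemma}[Four-point identity]\label{lem:id}
For all $x,y,x',y'\in\cX$,
\begin{equation}\label{eq:id}
2F(x,y,x')+2F(y,x,y')=h(a-a')^2+\Lambda a^2-ha'^2 .
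\end{equation}
\end{lemma}

\begin{proof}
We have $\hat\rho_1(y,x)=\hat\rho_2(x,y)$ and $\nabla\psi(x,x')-\nabla\psi(y,y')=a-a'$. So the left-hand side equals $2ha(a-a')+(\Lambda-h)a^2$, which is the right-hand side.
\end{proof}

The first consequence is the criterion of Fathi and Maas.

\begin{theorem}\label{thm:crit}
Let $R$ satisfy Assumption~\ref{ass:R}, and put $\Gamma(\eta,\gamma,\delta)=q(\eta,\gamma)q(\eta,\delta)-R(\eta,\gamma,\delta)$. Then
\[
\cB\ge\tB_1+\tB_2+\tB_3,
\]
where
\begin{align*}
\tB_1&=\pi\Big[\sum_{\gamma,\delta}\Gamma(\eta,\gamma,\delta)\,\hat\rho(\eta,\delta\eta)\,\nabla_\delta\psi(\eta)\,\nabla_\gamma\psi(\eta)\Big],\\
\tB_2&=\frac12\pi\Big[\sum_{\gamma,\delta}\Gamma(\eta,\gamma,\delta)\,\hat\rho_1(\eta,\delta\eta)\,(\nabla_\delta\psi(\eta))^2\,\nabla_\gamma\rho(\eta)\Big],\\
\tB_3&=\frac14\pi\Big[\sum_{\gamma,\delta}R(\eta,\gamma,\delta)\,\hat\rho(\eta,\delta\eta)\,(\nabla_\gamma\nabla_\delta\psi(\eta))^2\Big].
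\end{align*}
In particular, $\Ric\ge\kappa$ if $\tB_1+\tB_2+\tB_3\ge\kappa\cA$ for all $\rho$ and $\psi$.
\end{theorem}

\begin{proof}
Put $(x,y,x',y')=(\eta,\delta\eta,\gamma\eta,\delta\gamma\eta)$. By \eqref{eq:B} and the definitions,
\[
\cB-\tB_1-\tB_2=\mu[F(x,y,x')],\qquad 4\tB_3=\mu[h(a-a')^2].
\]
By (A1) and (A2), $\mu$ is invariant under two substitutions. The first, $(\eta,\delta)\mapsto(\delta\eta,\delta^{-1})$, turns $F(x,y,x')$ into $F(y,x,y')$, by (A3). The second, $(\eta,\gamma)\mapsto(\gamma\eta,\gamma^{-1})$, turns $ha'^2$ into $h'a^2$. Integrating \eqref{eq:id} against $\mu$ thus gives
\begin{equation}\label{eq:exact}
\cB-\tB_1-\tB_2=\tB_3+\tfrac14\mu[(\Lambda-h')a^2],
\end{equation}
and $\Lambda\ge h'$. The last assertion follows from Proposition~\ref{prop:char}.
\end{proof}

\begin{remark}\label{rem:conv}
Two conventions are implicit in \cite{FM16}. First, $\cB$ is defined only for positive $\rho$. The inequality passes to any boundary point to which both sides extend continuously.

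Second, the relation $\gamma^{-1}\gamma\eta=\eta$ on the support of $R$ is used in the proof of \cite[Lemma 3.3]{FM16}. It is automatic if $R$ vanishes where $q(\eta,\gamma)$ does, as in all the examples, and the theorem is false without it. Indeed, take $\pi$ uniform, and let two moves $\gamma_\pm$ act by $\pm1$ on a cycle $\mathbb Z_n\subset\cX$ with $n\ge5$. Let each also swap its own pair of states outside the cycle and have positive rate only on that pair, so that $\gamma_\pm^{-1}=\gamma_\pm$. The indicator $R$ of $\{\eta\in\mathbb Z_n,\ \{\gamma,\delta\}=\{\gamma_+,\gamma_-\}\}$ satisfies (A1)--(A3). Yet $\mu[F]<0$ for $\rho\equiv1$ and $\psi(k)=\cos(2\pi k/n)$.
\end{remark}

It remains to estimate
\begin{equation}\label{eq:Gamma}
\tB_1+\tB_2=\pi\Big[\sum_{\gamma,\delta}\Gamma(\eta,\gamma,\delta)F(\eta,\delta\eta,\gamma\eta)\Big].
\end{equation}
This is the integral of $F$ against a measure on triples of states, which in our examples is comparable to a symmetric measure. For $c>0$ and $0\le\eps\le2c$, set
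\begin{equation}\label{eq:kappa}
\kappa(c,\eps)=\frac{c-\eps}{2}\,\max\Big\{1,\frac\eps c\Big\}.
\end{equation}

\begin{prop}\label{prop:tri}
Let $m$ be a nonnegative measure on $\cX^3$ that is invariant under permutations of the coordinates $(x,y,z)$. If $cm\le\nu\le(c+\eps)m$ with $c>0$ and $0\le\eps\le2c$, then
\[
\nu[F]\ge\kappa(c,\eps)\cdot\tfrac12\,m\big[\hat\rho(x,y)\nabla\psi(x,y)^2\big].
\]
\end{prop}

\begin{proof}
Take $(x',y')=(z,y)$ in \eqref{eq:id}. Since $F(y,x,y)=0$, we get
\begin{equation}\label{eq:tri}
2F(x,y,z)=h\big((a-a')^2-a'^2\big)+\Lambda a^2,
\end{equation}
where $a'=\nabla\psi(z,y)$ and $a-a'=\nabla\psi(x,z)$. By Euler's relation, $h=h_1+h_2$ with $h_1=\rho(x)\hat\rho_1(x,y)\ge0$ and $h_2=\rho(y)\hat\rho_2(x,y)\ge0$. Hence $\Lambda=h_2+\rho(z)\hat\rho_1(x,y)\ge h_2$.

Put $S=m[\Lambda a^2]$ and $T=\frac12m[ha^2]$. Exchanging $x$ and $y$ swaps $(a-a')^2$ with $a'^2$, and $h_1$ with $h_2$. Exchanging $x$ and $z$ swaps $h'a^2$ with $ha'^2$. Therefore
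\begin{equation}\label{eq:ST}
2m[F]=S,\qquad m[h_1a^2]=m[h_2a^2]=T\le S,\qquad m[ha'^2]=m[h'a^2]\le S.
\end{equation}

Let $\tau=\max\{1,\eps/c\}\in[1,2]$. In \eqref{eq:tri}, use $2aa'\le\tau a^2+a'^2/\tau$ and $\Lambda\ge(\tau-1)h_2$ to obtain
\[
2F\ge-(\tau-1)h_1a^2-ha'^2/\tau .
\]
(For $\eps\le c$ this is just $2F\ge-ha'^2$, which is evident from \eqref{eq:tri}.) The right-hand side is nonpositive, and $0\le\nu-cm\le\eps m$. Using \eqref{eq:ST} and $c\ge\eps/\tau$, we conclude that
\[
2\nu[F]\ge cS-\eps(\tau-1)T-\frac\eps\tau S\ge\Big(c-\frac\eps\tau-\eps(\tau-1)\Big)T=2\kappa(c,\eps)\,T.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

In both models, $N\ge1$ particles move on $L\ge2$ sites. For distinct sites $i,j$, the move $ij$ carries a particle from $i$ to $j$ when this is possible, and does nothing otherwise. Its inverse is $ji$.

\subsection{Zero-range processes}

The state space is $\{\eta\in\N^L:|\eta|=N\}$, where $|\eta|=\sum_i\eta_i$. The rates are $q(\eta,ij)=r_i(\eta_i)/L$, where $r_i(0)=0$ and $r_i(n)>0$ for $n\ge1$. For any number of particles, put
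\[
w(\eta)=\frac1Z\prod_{i=1}^L\prod_{n=1}^{\eta_i}\frac1{r_i(n)},
\]
and let $w$ vanish on vectors with a negative entry. With $e_i$ the $i$th unit vector,
\begin{equation}\label{eq:w}
w(\eta)\,r_i(\eta_i)=w(\eta-e_i).
\end{equation}
So, for a suitable constant $Z$, the restriction of $w$ to $\{|\eta|=N\}$ is the reversible probability measure $\pi$.

\begin{theorem}\label{thm:zrp}
Let $c>0$ and $0\le\eps\le2c$, and suppose that $c\le r_i(n+1)-r_i(n)\le c+\eps$ for all $i$ and all $n\ge0$. Then $\Ric\ge\kappa(c,\eps)$. In particular, $\Ric\ge(c-\eps)/2>0$ when $\eps<c$.
\end{theorem}

\begin{remark}\label{rem:compare}
We have $\kappa(c,\eps)\ge c/2-3\eps/4$ on the whole range. This is clear for $\eps\le c$, and for $c\le\eps\le2c$ it follows from $\kappa(c,\eps)\ge c-\eps$. Hence the theorem contains \cite[Theorem 4.4]{FM16}. It also shows that the condition $\eps<2c/5$ for positive curvature is not optimal, a point left open in \cite[Remark 4.5]{FM16}. The resulting modified logarithmic Sobolev constant $c-\eps$ is the one obtained in \cite{CDP09} for convex entropy decay. We do not claim that the threshold $\eps=c$ is sharp.
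\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:zrp}]
Define $R$ by
\[
\pi(\eta)R(\eta,ij,kl)=L^{-2}w(\omega),\qquad\omega=\eta-e_i-e_k.
\]
Property (A1) is clear. On the support of $R$, the map in (A2) is an involution that preserves $\omega$, and both orders of the two moves lead to $\omega+e_j+e_l$. This gives (A2) and (A3).

By \eqref{eq:w}, $\Gamma(\eta,ij,kl)=0$ for $k\ne i$. For $k=i$ it vanishes unless $\eta=\zeta+e_i$ with $\zeta\in\N^L$, and then
\[
\pi(\eta)\Gamma(\eta,ij,il)=L^{-2}w(\zeta)\,d_i(\zeta),\qquad d_i(\zeta)=r_i(\zeta_i+1)-r_i(\zeta_i)\in[c,c+\eps].
\]
Hence \eqref{eq:Gamma} equals $\nu[F]$, where
\[
\nu[f]=\frac1{L^2}\sum_{|\zeta|=N-1}w(\zeta)\sum_{i,j,l}d_i(\zeta)\,f(\zeta+e_i,\zeta+e_j,\zeta+e_l).
\]
Here we have added the terms with $j=i$ or $l=i$, on which $F$ vanishes.

Let $m$ be the same measure without the factor $d_i(\zeta)$. It is symmetric, and $cm\le\nu\le(c+\eps)m$. Summing over $l$ and using \eqref{eq:w} gives $\frac12m[ha^2]=\cA$. Theorem~\ref{thm:crit} and Proposition~\ref{prop:tri} now yield $\cB\ge\nu[F]\ge\kappa(c,\eps)\cA$.
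\end{proof}

\subsection{Bernoulli--Laplace models}

The states are now the $N$-element subsets $\eta$ of $\{1,\dots,L\}$, with $N<L$. The move $ij$ has rate $\lambda_i/L$ if $i\in\eta$ and $j\notin\eta$, and rate $0$ otherwise. Put $w(\eta)=Z^{-1}\prod_{i\in\eta}\lambda_i^{-1}$ for every subset $\eta$, with $Z$ chosen so that $w$ restricts to the reversible probability measure $\pi$. We write $\eta+j$ and $\eta-i$ for the addition and removal of a site.

\begin{theorem}\label{thm:BL}
Let $c>0$ and $0\le\eps\le2c$, and suppose that $c\le\lambda_i\le c+\eps$ for all $i$. Then
\[
\Ric\ge\frac{L-N+1}{L}\,\kappa(c,\eps)+\frac{N-1}{L}\cdot\frac c2\ \ge\ \kappa(c,\eps).
\]
\end{theorem}

By Remark~\ref{rem:compare}, this improves the bound $c/2-7\eps/8$ of \cite[Theorem 4.7]{FM16}.

\begin{proof}
Let $R(\eta,ij,kl)=q(\eta,ij)q(\eta,kl)$ if $i,j,k,l$ are distinct, and $R=0$ otherwise. On the support of $R$ we have $\pi R=L^{-2}w(\eta-i-k)$, so Assumption~\ref{ass:R} holds as in the previous proof. The remaining pairs of moves have either the same source, or different sources and the same target. Accordingly, \eqref{eq:Gamma} equals $\nu_1[F]+\nu_2[F]$, where
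\begin{align*}
\nu_1[f]&=\frac1{L^2}\sum_{|\zeta|=N-1}w(\zeta)\sum_{i,j,l\notin\zeta}\lambda_i\,f(\zeta+i,\zeta+j,\zeta+l),\\
\nu_2[f]&=\frac1{L^2}\sum_{|\zeta|=N+1}w(\zeta)\sum_{\substack{i,j,k\in\zeta\\ \text{distinct}}}\lambda_i\lambda_j\lambda_k\,f(\zeta-j,\zeta-i,\zeta-k).
\end{align*}

Removing the factor $\lambda_i$ from $\nu_1$ leaves a symmetric measure $m$. As $l$ takes $L-N+1$ values, $\frac12m[ha^2]=\frac{L-N+1}{L}\cA$. Proposition~\ref{prop:tri} gives $\nu_1[F]\ge\frac{L-N+1}{L}\kappa(c,\eps)\cA$.

The measure $\nu_2$ is itself symmetric, so the proposition applies with constants $(1,0)$. Summing $\lambda_k\ge c$ over the $N-1$ values of $k$, we get
\[
\nu_2[F]\ge\tfrac14\nu_2[ha^2]\ge\frac{c(N-1)}{2L}\cA.
\]
Theorem~\ref{thm:crit} and the inequality $\kappa(c,\eps)\le c/2$ finish the proof.
\end{proof}

\appendix
\section{The logarithmic mean}

\begin{lemma}
Write $\theta_i=\partial_i\theta$. For all $s,t,u,v>0$:
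\begin{itemize}
\item[(i)] $\theta(s,t)=\theta(t,s)$ and $\theta_1(s,t)=\theta_2(t,s)\ge0$;
\item[(ii)] $\theta(u,v)\le\theta(s,t)+(u-s)\theta_1(s,t)+(v-t)\theta_2(s,t)$;
\item[(iii)] $\theta(s,t)=s\theta_1(s,t)+t\theta_2(s,t)$ (Euler's relation).
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le p\le1$, the function $s^{1-p}t^p$ is nondecreasing in each variable, concave, and homogeneous of degree one. These properties survive integration in $p$. Symmetry follows from the substitution $p\mapsto1-p$.
\end{proof}

\end{document}
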